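# Massive MIMO Beyond Rayleigh Fading: How Many Users Can One Coherence Block Support?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under i.i.d. Rayleigh fading, the spectral efficiency (SE) of pilot-based massive MIMO saturates as the number of antennas $M$ grows, and the best number of users per cell is at most half the coherence block length $S$. We show that this behavior is peculiar to the Gaussian distribution. For every other circularly symmetric sub-Gaussian i.i.d. fading law, a polynomial applied at each antenna gives unbounded uplink and downlink SE in an infinite network, with fixed power per cell and no cooperation. We then determine how the uplink Shannon capacity grows, over all codes and numbers of users. For Rician fading with i.i.d. phases, it is $M^{1/4}S^{3/4}$ up to logarithmic factors when $S\le M\le S^9$, and we find its exponent whenever $M=S^b$ with $b\geq1$. For fixed $S$ and every non-Gaussian law in the class, it is $(\log M)^{2S+o(1)}$, whereas Rayleigh fading allows only $O(\log M)$ even in an isolated cell. These rates require far more than $S$ users per cell.

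## I. Introduction

A massive MIMO base station (BS) must learn its channels within a coherence block of $S$ symbols. Marzetta [2] showed that the resulting reuse of pilots leaves interference that does not vanish as $M\to\infty$. Björnson, Larsson and Debbah [1] optimized such a network under i.i.d. Rayleigh fading. They found that the SE has a finite limit, that half the block should carry pilots, and that each cell should schedule at most $S/2$ user equipments (UEs). This agrees with the theory of noncoherent Rayleigh channels, where more than $S$ transmit antennas are useless [3] and at most $S/2$ are needed at high SNR [4].

Later work lifted the limit by adding a resource, such as BS cooperation [5], long blocks [6], or spatial correlation [7], [8]. The closest result is that of Björnson, Hoydis and Sanguinetti [7]. They prove that the SE per UE grows as $\log M$ if the pilot-sharing UEs have asymptotically linearly independent covariance matrices. This condition fails for i.i.d. fading, where all covariance matrices are proportional to the identity.

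These analyses assume Gaussian channels. We ask: *what is the maximal SE, and how many UEs attain it, when the fading is i.i.d. but not exactly Gaussian?*

Our starting point is classical in array processing: higher-order cumulants can resolve more non-Gaussian sources than there are sensors [9], [10]. Here the $S$ symbols are the sensors, the fading coefficients are the sources, and the $M$ antennas supply independent samples. Blind MIMO receivers have exploited sparse channels [11] and non-Gaussian data [12] to reduce the pilot overhead. Covariance methods can also detect the activity of more UEs than there are pilot symbols [13]. We know of no earlier result showing that the fading law alone changes the order of the capacity.

The paper is organized as follows:

- Section II describes the network and the class of fading laws.
- Section III constructs a combining and precoding scheme and bounds its SE in both directions.
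- Section IV finds the growth of the uplink capacity and of the required number of UEs.
- Section V collects the conclusions and the remaining gaps.

## II. System Model

The cells are indexed by a finite or countable set $\mathcal L$. Each BS has $M$ antennas and serves $K$ single-antenna UEs, where $K$ can be chosen freely. The channels are constant over frames of $S\ge2$ symbols and independent between frames. No node knows their realizations in advance, and the BSs do not cooperate.

As in [1], each UE inverts the pathloss to its own BS. Let $a_{jlk}$ be the path gain from UE $k$ in cell $l$ to BS $j$, divided by its path gain to BS $l$. Thus $a_{jjk}=1$. These gains are known at BS $j$, and the UE positions are arbitrary subject to

$$a_{jlk}\le\gamma_{jl}\le1,\qquad \sum_l\gamma_{jl}\le\Gamma,\qquad \sum_j\gamma_{jl}\le\Gamma \tag{1}$$

for some finite $\Gamma$. The infinite hexagonal network of [1] satisfies (1) for every pathloss exponent above two.

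The small-scale coefficients $h_{jlkm}$, with antenna index $m$, are i.i.d. copies of a circularly symmetric variable $h$. We assume that $\mathbb E|h|^2=1$ and that $h$ is sub-Gaussian, meaning $\mathbb E|h|^{2p}\le C^pp!$ for all $p$. Then $\mathbb E\,e^{sh+t\bar h}=G(st)$, where

$$G(z)=\sum_{p\ge0}\frac{\mathbb E|h|^{2p}}{(p!)^2}z^p,\qquad \log G(z)=\sum_{q\ge1}\frac{\kappa_q}{(q!)^2}z^q\ \text{ near }0. \tag{2}$$

Here $\kappa_q$ is the cumulant of order $2q$, with $\kappa_1=1$ and $\kappa_2=\mathbb E|h|^4-2$. Put $\mathcal Q=\{q:\kappa_q\ne0\}$.

Rayleigh fading has $\mathcal Q=\{1\}$. Nakagami fading with shape $\mu$ has $\kappa_2=1/\mu-1$. A normalized sum of $N$ equally strong paths with independent uniform phases has $\kappa_2=-1/N$.

We call the law *diffuse* if $h=h_0+\theta g$ with $\theta>0$ and $g\sim\mathcal{CN}(0,1)$ independent of $h_0$. The main example is Rician fading with i.i.d. phases, where $h_0$ is uniform on a circle. In this case $G$ is an exponential times a Bessel function with negative real zeros, so every $\kappa_q$ is nonzero.

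Rates are in nats per symbol per cell. The constants $c,C>0$ may change between lines. They depend only on the fading law, $\Gamma$, the power $P$ defined below, and parameters declared fixed.

### A. Uplink

UE $k$ in cell $l$ sends $\mathbf x_{lk}\in\mathbb C^S$ in a frame. Antenna $m$ of BS $j$ receives

$$\mathbf y_{jm}=\sum_{l\in\mathcal L}\sum_{k=1}^K\sqrt{a_{jlk}}\,h_{jlkm}\mathbf x_{lk}+\mathbf n_{jm},\qquad \mathbf n_{jm}\sim\mathcal{CN}(\mathbf 0,\mathbf I). \tag{3}$$

The UEs encode independent messages. In each frame they have energy budgets $\|\mathbf x_{lk}\|^2\le E_{lk}$, with $\sum_kE_{lk}\le SP$ for a fixed $P>0$. Scheduling more UEs therefore adds no power. Pilots and codebooks may be drawn using common randomness.

The *uplink capacity* $\mathrm{SE}^\star$ is the supremum of the sum rates achievable in all cells simultaneously, over all $K$, budgets and codes.

### B. Downlink

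A frame begins with $B$ uplink pilot symbols. In each remaining symbol, antenna $m$ of BS $l$ sends $\xi_{lm}$, with $\sum_m\mathbb E|\xi_{lm}|^2\le P$. By reciprocity, UE $k$ in cell $j$ receives

$$z_{jk}=\sum_{l\in\mathcal L}\sqrt{a_{ljk}}\sum_{m=1}^Mh_{ljkm}\xi_{lm}+n_{jk}, \tag{4}$$

where the Gaussian noise has variance at most one after normalization.

**Remark 1 (Rayleigh Fading).** In an isolated Rayleigh cell, the output law depends on the inputs only through the $S\times S$ matrix $\sum_k\mathbf x_k\mathbf x_k^{\mathrm H}$. Quantizing this matrix and applying (16) and (17) below gives $\mathrm{SE}^\star\le CS\log M$ for $M\ge S$. This is the benchmark for what follows.

## III. Per-Cell Spectral Efficiency with Polynomial Processing

### A. Pilot-Based Channel Processing

A non-Gaussian law has infinitely many nonzero cumulants, by a theorem of Marcinkiewicz. We need a quantitative version.

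**Lemma 1.** *If $h$ is not Gaussian, there are integers $r$ and $q_0$ such that any $r$ consecutive integers above $q_0$ include a $q$ with $|\kappa_q|\ge1$.*

*Proof:* See the appendix. ∎

Let $K\ge B$, put $\rho=BP/K$, and let $u$ range over all UEs in the network. UE $u$ sends the pilot $\sqrt\rho\,\boldsymbol\phi_u$. The vectors $\boldsymbol\phi_u$ are independent and uniform on the unit sphere of $\mathbb C^B$, and are redrawn in each frame.

Fix a BS and one of its UEs, $k$. Correlating with $\boldsymbol\phi_k$ at antenna $m$ gives

$$w_m=\sum_ub_uh_{um}+n_m,\qquad b_u=\sqrt{a_u\rho}\,\boldsymbol\phi_k^{\mathrm H}\boldsymbol\phi_u. \tag{5}$$

Given the pilots, the $w_m$ are i.i.d. with variance $\sigma^2=1+\sum_u|b_u|^2$. Their generating function is $Z(s,t)=\mathbb E\,e^{sw+t\bar w}=e^{st}\prod_uG(|b_u|^2st)$.

We weight antenna $m$ by $A_q(w_m)$, where $A_q$ is the Appell polynomial (see, e.g., [14])

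$$A_q(w)=\partial_s^{q-1}\partial_t^{q}\,\frac{e^{sw+t\bar w}}{Z(s,t)}\bigg|_{s=t=0}. \tag{6}$$

The weight $A_1(w)=\bar w$ gives maximum ratio processing. The next one, $A_2(w)=(|w|^2-2\sigma^2)\bar w$, needs only the variance.

**Lemma 2.** *Given the pilots,*

$$\mathbb E\{A_q(w_m)h_{um}\}=\kappa_q\,b_u^{q-1}\bar b_u^{\,q}. \tag{7}$$

*Proof:* By independence,

$$\frac{\mathbb E\{h_ue^{sw+t\bar w}\}}{Z(s,t)}=\bar b_ut\,(\log G)'(|b_u|^2st)=\sum_{q\ge1}\kappa_qb_u^{q-1}\bar b_u^{\,q}\frac{s^{q-1}t^q}{(q-1)!\,q!}.$$

Comparing coefficients gives (7). ∎

The pilot overlap of an interfering UE thus enters with the power $2q-1$, which strongly suppresses the contamination. Under Rayleigh fading, the desired signal also vanishes for $q\ge2$.

### B. Achievable UL and DL Spectral Efficiencies

The remaining $S-B$ symbols carry independent equiprobable data $s_u=\pm1$.

- In the uplink, each UE sends $\sqrt{P/K}\,s_u$. The BS forms $M^{-1}\sum_mA_q(w_m)r_m$ from its received samples $r_m$.
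- In the downlink, antenna $m$ sends a constant multiple of $\sum_kA_q(w_{km})s_k$, where $w_{km}$ is (5) for UE $k$.

**Theorem 1.** *Let $q\in\mathcal Q$, $1\le B<S$ and $K\ge B$. In either direction, every cell achieves*

$$\mathrm{SE}\ge\frac K2\Big(1-\frac BS\Big)\frac1{1+I_q}, \tag{8}$$

*where*

$$I_q=\frac{K\Gamma}{\binom{B+2q-2}{2q-1}}+\frac{(2q)^{Cq}}{\kappa_q^2}\,\frac{K^{2q}}{MB^{2q-1}}. \tag{9}$$

*The constant $C$ does not depend on $q,B,K,M$ or $S$.*

*Proof:* See the appendix. ∎

The first term of (9) is the pilot contamination. It behaves as if there were about $B^{2q-1}$ orthogonal pilots. The second term is the price of estimating a high-order statistic from $M$ antennas.

### C. Finite and Asymptotic Analysis

**Corollary 1.** *The following hold in both directions.*

*(a) For fixed $q\in\mathcal Q$ and all $M\ge S$,*

$$\mathrm{SE}\ge c\min\big\{S^{2q-1},\,S(M/S)^{1/(2q)}\big\}. \tag{10}$$

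*(b) For fixed $S\ge3$, any non-Gaussian law and large $M$, $\mathrm{SE}\ge c(\log M/\log\log M)^{S-2}$.*

*Proof:* For (a), take $B=\lfloor S/2\rfloor$ and $K=\lfloor\min\{B^{2q-1},B(M/B)^{1/(2q)}\}\rfloor$. Then $I_q\le C$.

For (b), take $B=S-1$ and let $K$ be the binomial coefficient in (9), which has order $q^{S-2}$. By Lemma 1, we can choose $q$ within $r$ of $c\log M/\log\log M$ with $|\kappa_q|\ge1$. The second term of (9) is $e^{O(q\log q)}/M$, which is at most one if $c$ is small. ∎

Hence an infinite non-cooperative network has no SE ceiling under any non-Gaussian law in our class.

## IV. Uplink Capacity and Optimal Number of UEs

The upper bounds in this section apply to every code and receiver, with or without pilots.

### A. Long Coherence Blocks

**Theorem 2.** *Let $h$ be non-Gaussian. Fix $p\in\mathcal Q$ and $0<\epsilon\le1$, and let $p^+$ be the next element of $\mathcal Q$ after $p$. For all $M\ge S$,*

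$$\mathrm{SE}^\star\le C\big(S^{2p-1}+S(M/S)^{1/(2p^+)}+S^2M^\epsilon\big)\log M. \tag{11}$$

*If the law is diffuse and $p=1$, then also*

$$\mathrm{SE}^\star\le C\,S(M/S)^{1/(2p^+)}\log^2M. \tag{12}$$

*Proof:* See the appendix. ∎

**Corollary 2.** *Let $h$ be non-Gaussian, fix $b\ge1$, and define*

$$e(b)=\max_{q\in\mathcal Q}\ \min\Big\{2q-1,\ 1+\frac{b-1}{2q}\Big\}. \tag{13}$$

*If the law is diffuse, or if $e(b)\ge2$, then $\mathrm{SE}^\star=S^{e(b)+o(1)}$ as $S\to\infty$ with $M=\lceil S^b\rceil$.*

*If the law is diffuse and $\kappa_2\neq0$, then for all $S\le M\le S^9$,*

$$c\,M^{1/4}S^{3/4}\le\mathrm{SE}^\star\le C\,M^{1/4}S^{3/4}\log^2M. \tag{14}$$

*Proof:* The lower bounds follow from (10). Let $p$ be the largest element of $\mathcal Q$ with $2p-1\le1+(b-1)/(2p)$. Then $e(b)=\max\{2p-1,\,1+(b-1)/(2p^+)\}$.

If $e(b)\ge2$, apply (11) and let $\epsilon\to0$. Otherwise $p=1$, and (12) applies. The upper bound in (14) is (12) with $p^+=2$. ∎

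The cubic weight $A_2$, with half the frame spent on pilots, is therefore optimal up to logarithmic factors throughout the range of (14). For Rician fading with i.i.d. phases, the exponent alternates between ramps and plateaus:

| Range of $b$ | $[1,9]$ | $[9,13]$ | $[13,25]$ | $[25,33]$ |
|---|---|---|---|---|
| $e(b)$ | $1+\frac{b-1}{4}$ | $3$ | $1+\frac{b-1}{6}$ | $5$ |
| Best order $q$ | $2$ | $2$ | $3$ | $3$ |

Under Rayleigh fading, the exponent is one for every $b$.

### B. Fixed Coherence Blocks

The next result treats the limit studied in [1], where only $M$ grows.

**Theorem 3.** *Fix $S\ge2$ and a non-Gaussian law. For all large $M$,*

$$c\Big(\frac{\log M}{\log\log M}\Big)^{2S}\le\mathrm{SE}^\star\le C\,\frac{(\log M)^{2S}}{(\log\log M)^{2S-1}}. \tag{15}$$

*In a fixed finite network, $\mathrm{SE}^\star$ has exactly the order of the upper bound. Both lower bounds are attained with $K$ of order $(\log M/\log\log M)^{2S-1}$.*

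*Proof:* See the appendix. ∎

The scheme behind this theorem has no separate pilots. Each UE modulates the amplitude of a fixed signature, and the BS reads the data from the empirical cumulants of its antenna signals.

### C. How Many UEs Are Needed?

**Lemma 3.** *If $M\ge S$, then $K$ UEs deliver a sum rate of at most $CK\log(KM)$. This remains true if the noise variance is halved.*

*Proof:* See the appendix. ∎

The numbers of UEs used above are thus necessary as well as sufficient. Attaining the exponent in Corollary 2 takes $S^{e(b)+o(1)}$ UEs per cell. Attaining the capacity order of a finite network in Theorem 3 takes on the order of $(\log M/\log\log M)^{2S-1}$ UEs.

## V. Conclusion

The finite SE limit and the rule of scheduling at most $S/2$ UEs do not follow from i.i.d. fading and finite coherence alone. They rely on the vanishing of every cumulant beyond the second order, which singles out Rayleigh fading. For the other laws considered, the SE is unbounded in both directions. The uplink capacity follows a fourth-root law for diffuse fading with $\kappa_2\ne0$ and $S\le M\le S^9$, and it is $(\log M)^{2S+o(1)}$ for fixed $S$.

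Several gaps remain. We prove no downlink converse. For non-diffuse laws with $e(b)<2$, we only place the exponent between $e(b)$ and $2$. In infinite networks, the bounds in (15) differ by a factor $\log\log M$. Finally, the constants are not optimized and the factor $(M/S)^{1/4}$ grows slowly, so we claim no particular gain at present array sizes.

## Appendix: Collection of Proofs

We write $\psi_q=\kappa_q/(q!)^2$. The moment assumption gives $|G(z)-1|\le e^{C|z|}-1$. Since $\log G$ is analytic near zero, $|\psi_q|\le C^q$.

For the upper bounds, we reveal the common randomness and all out-of-cell signals to the BS. By Fano's inequality and memorylessness, it then suffices to bound $\mathcal I(X;Y)/S$ for one frame of an isolated cell. Here $X=(\mathbf x_k)$ has independent components, and $Y=(\mathbf y_1,\dots,\mathbf y_M)$.

Given $X$, the $\mathbf y_m$ are i.i.d. with a density $f_X$. For any discrete function $\hat X$ of $X$ and any densities $r_{\hat X}$,

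$$\mathcal I(X;Y)\le H(\hat X)+M\,\mathbb E\,D(f_X\|r_{\hat X}). \tag{16}$$

If $\mathbf A,\mathbf A'\succeq\nu\mathbf I$, the Gaussian divergence formula gives

$$D\big(\mathcal{CN}(\boldsymbol\mu,\mathbf A)\,\|\,\mathcal{CN}(\mathbf 0,\mathbf A')\big)\le\nu^{-1}\|\boldsymbol\mu\|^2+\nu^{-2}\|\mathbf A-\mathbf A'\|_F^2. \tag{17}$$

### Proof of Lemma 1

The function $G$ is entire of exponential type. If it had no zeros, Hadamard's theorem would give $G(z)=e^z$, and $h$ would be Gaussian.

Let $z_1,\dots,z_r$ be its distinct zeros of least modulus $R$, with multiplicities $m_i$. Subtracting these poles from $G'/G$ shows that

$$q\psi_q=-\sum_{i=1}^rm_iz_i^{-q}+O(R_1^{-q})$$

for some $R_1>R$.

Any $r$ consecutive values of $\sum_im_i(R/z_i)^q$ are the image, under a fixed invertible Vandermonde matrix, of a vector with entries of modulus $m_i$. One of these values therefore has modulus at least $c$. For that $q$, if it is large, $|\kappa_q|\ge c(q!)^2R^{-q}/q\ge1$. ∎

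### Proof of Theorem 1

*Moments of the weight.* We have $|Z(s,t)-1|\le e^{C\sigma^2|st|}-1$, so $|Z|\ge1/2$ when $|s|,|t|\le c/\sigma$. Cauchy's estimate gives

$$|A_q(w)|\le2(q!)^2(\sigma/c)^{2q-1}e^{2c|w|/\sigma}.$$

Given the pilots, $w/\sigma$ is uniformly sub-Gaussian, because $Z(s,\bar s)\le e^{C\sigma^2|s|^2}$. For distinct UEs,

$$\mathbb E|\boldsymbol\phi_k^{\mathrm H}\boldsymbol\phi_u|^{2d}=\binom{B+d-1}{d}^{-1}\le\frac{d!}{B^d}.$$

Minkowski's inequality and $K\ge B$ now give $\|\sigma^2\|_{L^d}\le1+P+P\Gamma d$. Thus $\mathbb E|A_q(w)|^4\le(2q)^{Cq}$. By Cauchy–Schwarz, $\mathbb E|A_q(w)|^2$ and every $\mathbb E|A_q(w)h_u|^2$ are at most a common $\Lambda=(2q)^{Cq}$.

*Uplink.* The coefficient of $s_u$ in the combined signal is

$$\sqrt{a_uP/K}\;\frac1M\sum_mA_q(w_m)h_{um}.$$

By (7), its mean for $u=k$ is a real constant that does not depend on the pilots. The square of this constant is

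$$D_0=\frac PK\kappa_q^2\rho^{2q-1}=\frac{\kappa_q^2P^{2q}B^{2q-1}}{K^{2q}}.$$

For $u\ne k$, the conditional mean given the pilots has squared modulus $D_0a_u^{2q}|\boldsymbol\phi_k^{\mathrm H}\boldsymbol\phi_u|^{4q-2}$. Averaging and summing over $u$ gives at most $D_0$ times the first term of (9).

The antennas are conditionally independent. The fluctuations around these means and the noise therefore have total power at most $(1+P\Gamma)\Lambda/M$. Dividing by $D_0$ gives the second term of (9).

*Downlink.* Scale the transmitted signal by $\sqrt{P/(MK\Lambda)}$, which meets the power constraint. By (7), the desired power is $MD_0/\Lambda$. The coherent interference has the same relative bound as before, now using the last inequality in (1). The fluctuations and noise have power at most $1+P\Gamma$. The resulting ratio is again at most $I_q$.

*Rate.* As in [1], we use only the mean of the desired coefficient. In both directions, the observation has the form $z=g_0s+\omega$, with $g_0$ a real constant, $\mathbb E\{s\omega\}=0$ and $\mathbb E|\omega|^2\le g_0^2I_q$.

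Cauchy–Schwarz gives $\mathbb E(\mathbb E\{s|z\})^2\ge1/(1+I_q)$. Pinsker's inequality then gives $\mathcal I(s;z)\ge1/(2+2I_q)$. The data symbols are independent, so the information per frame is at least $S-B$ times this value. Coding across frames yields (8). ∎

### Proof of Lemma 3

Round each real coordinate of each $\mathbf x_k$ to a multiple of $(KMS)^{-1}$. The result $\hat X$ has entropy at most $CKS\log(KM)$. Conditioning on the fading and using (17),

$$D(f_X\|f_{\hat X})\le2\sum_k\|\mathbf x_k-\hat{\mathbf x}_k\|^2\le4/M.$$

Now apply (16). ∎

### Proof of Theorem 2

**Step 1: Strong and weak UEs.** Call a UE strong if $E_k>\delta^2$, and weak otherwise. Split the noise into two independent halves. Give the BS the strong signals plus one half and, separately, the weak signals plus the other half.

There are at most $SP/\delta^2$ strong UEs. By Lemma 3, they contribute at most $CS^2\delta^{-2}\log M$ per frame, provided that $\delta^{-1}$ is at most polynomial in $M$.

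From now on, $X$ contains only weak UEs, the noise covariance is $\mathbf I/2$, and $\mathbf Q=\sum_k\mathbf x_k\mathbf x_k^{\mathrm H}$. We will prove

$$\mathcal I(X;Y)\le C\big(S^{2p}\log M+MS\,\delta^{4p^+-2}\big) \tag{18}$$

under either of two conditions, where $C_0$ is a sufficiently large constant:

- (A) The law is diffuse, $p=1$, and $\delta^{-2}\ge C_0\log M$.
- (B) $\delta^{-2}\ge C_0SM^\epsilon$.

Choose $\delta^{-2}$ to be $(M/S)^{1/(2p^+)}$ plus the relevant threshold. The last term of (18) is then at most $CS^2\delta^{-2}$, and (12) and (11) follow.

**Step 2: Hermite expansions.** The generating function of a signed measure on $\mathbb C^S$ is its integral of $e^{\mathbf s^{\mathrm T}\mathbf y+\mathbf t^{\mathrm T}\bar{\mathbf y}}$. For a polynomial $U(\mathbf s,\mathbf t)$, let $\|U\|^2=\mathbb E|U(\mathbf s,\mathbf t)|^2$, with $\mathbf s,\mathbf t$ independent standard complex Gaussian vectors.

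Let $U=\sum_dU_d$, where $U_d$ is homogeneous of degree $d$ in each of $\mathbf s$ and $\mathbf t$. Let $\varphi$ be the density of $\mathcal{CN}(\mathbf 0,\mathbf A)$ with $\mathbf A\succeq\nu\mathbf I$. Multiplying the generating function of $\varphi$ by $U$ gives that of $H_U\varphi$, where $H_U$ is a Hermite series with

$$\|H_U\|_{L^2(\varphi)}\le\sum_d\nu^{-d}\|U_d\|, \tag{19}$$

whenever the right side is finite. Indeed, for $\mathbf A=\mathbf I$, the monomial $\mathbf s^\alpha\mathbf t^\beta$ corresponds to a complex Hermite polynomial. Both families are orthogonal with squared norms $\alpha!\beta!$. Whitening gives the general case. We write $U\cdot\varphi$ for $H_U\varphi$.

We also use Gaussian hypercontractivity [15, Ch. 5]: a polynomial of degree $d$ in Gaussian variables satisfies $\|U\|_{L^k}\le(k-1)^{d/2}\|U\|_{L^2}$ for $k\ge2$, in any dimension. In particular, $\|UV\|\le C\|U\|\|V\|$ for polynomials of bounded degree.

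Put $\tau_k=(\mathbf s^{\mathrm T}\mathbf x_k)(\mathbf t^{\mathrm T}\bar{\mathbf x}_k)$, so that $\|\tau_k^d\|=d!\,\|\mathbf x_k\|^{2d}$. Define

$$u_k=G(\tau_k)e^{-\tau_k}-1=\sum_{d\ge2}e_d\tau_k^d,\qquad |e_d|\le C^d/d!. \tag{20}$$

The first nonzero term has degree equal to the second element of $\mathcal Q$.

**Step 3: Proof of (18) under (A).** We build a better channel whose output covariance carries essentially no information.

Put $v=1-\theta^2=\mathbb E|h_0|^2$ and $\boldsymbol\Sigma=\mathbf I/2+\theta^2\mathbb E\mathbf Q$. Define

$$\tilde{\mathbf x}_k=\boldsymbol\Sigma^{-1/2}\mathbf x_k,\qquad \boldsymbol\Delta=\boldsymbol\Sigma^{-1/2}(\mathbf Q-\mathbb E\mathbf Q)\boldsymbol\Sigma^{-1/2}.$$

Given $X$, the whitened output is $\sum_kh_{0k}\tilde{\mathbf x}_k+\mathcal{CN}(\mathbf 0,\mathbf I+\theta^2\boldsymbol\Delta)$.

The matrix Bernstein inequality [16] concerns independent centered Hermitian $S\times S$ matrices with $\|\mathbf Z_k\|\le R$ and $\|\sum_k\mathbb E\mathbf Z_k^2\|\le V$. It states that

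$$\Pr\Big\{\Big\|\sum_k\mathbf Z_k\Big\|\ge t\Big\}\le2S\,e^{-t^2/(2V+2Rt/3)}.$$

For $\boldsymbol\Delta$, we can take $R=2\delta^2$ and $V=2\delta^2\theta^{-2}$. Hence $\Pr\{\|\boldsymbol\Delta\|>1/8\}\le M^{-3}$. We may also assume $\|\tilde{\mathbf x}_k\|^2\le2\delta^2\le1/16$.

Let $\Pi$ be the Frobenius projection onto the Hermitian matrices of operator norm at most $1/4$. Define a new channel, with $M$ conditionally independent outputs $Y'$, by

$$\mathbf y'=\sum_kh_{0k}\tilde{\mathbf x}_k+\mathcal{CN}\big(\mathbf 0,\ \mathbf I/2-v\,\Pi(\boldsymbol\Delta)\big).$$

When $\|\boldsymbol\Delta\|\le1/4$, we generate the true whitened output by adding independent $\mathcal{CN}(\mathbf 0,\mathbf I/2+\boldsymbol\Delta)$ noise to $\mathbf y'$. Otherwise, we generate $Y$ independently of $Y'$ given $X$.

Let $\hat{\boldsymbol\Delta}$ record which case occurs. In the first case, let it also record $\boldsymbol\Delta$ to within $M^{-1/2}$ in Frobenius norm. Then $H(\hat{\boldsymbol\Delta})\le CS^2\log M$.

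The first case contributes at most $16$ to $\mathcal I(X;Y|Y',\hat{\boldsymbol\Delta})$, by (17). The second contributes at most $M^{-3}MS\log(1+2P)$. Since the antennas are conditionally i.i.d. and the inputs are independent,

$$\mathcal I(X;Y)\le CS^2\log M+M\sum_k\mathcal I(\mathbf x_k;\mathbf y'\mid X_{-k}), \tag{21}$$

where $X_{-k}$ denotes the other inputs.

The matrix $\mathbf D_k=\boldsymbol\Delta-\tilde{\mathbf x}_k\tilde{\mathbf x}_k^{\mathrm H}$ depends only on $X_{-k}$. It satisfies $\|\mathbf D_k\|\le3/16$ except with probability $M^{-3}$. For such $X_{-k}$, the projection is inactive and $\mathbf I/4-v\mathbf D_k\succeq\mathbf 0$. Thus $\mathbf y'$ is obtained by adding an independent term to

$$h_{0k}\tilde{\mathbf x}_k+\mathcal{CN}\big(\mathbf 0,\ \mathbf I/4-v\,\tilde{\mathbf x}_k\tilde{\mathbf x}_k^{\mathrm H}\big).$$

This vector has density $(1+u_k)\cdot\varphi$, where $\varphi$ is the density of $\mathcal{CN}(\mathbf 0,\mathbf I/4)$ and $u_k$ is formed from $\tilde{\mathbf x}_k$. By (19) and (20), its $\chi^2$-divergence from $\varphi$ is at most $CE_k^{2p^+}$. This also bounds the conditional mutual information.

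For the exceptional $X_{-k}$, compare with the output law at $\mathbf x_k=\mathbf 0$. The map $\Pi$ is 1-Lipschitz, so conditioning on the fading and applying (17) gives the bound $CE_k$.

The sum in (21) is therefore at most $C(\delta^{4p^+-2}+M^{-3})SP$. This proves (18).

**Step 4: An Edgeworth expansion under (B).** Put $N=\lceil10/\epsilon\rceil$ and $\eta=\delta^2(1+SP)$. Then $\eta\le M^{-\epsilon}$, and $\eta$ can be made smaller than any given constant by increasing $C_0$. Also, both $\delta^4$ and $\sum_k\|\mathbf x_k\|^4$ are at most $\eta$.

Let $T_q=\sum_k\tau_k^q$, and let $\varphi_X$ be the density of $\mathcal{CN}(\mathbf 0,\mathbf I/2+\mathbf Q)$. Let $U^X$ consist of the terms of degree $d<2N$ in the formal series

$$\prod_k(1+u_k)=\exp\Big(\sum_{q\ge2}\psi_qT_q\Big).$$

We claim that

$$\|f_X-U^X\cdot\varphi_X\|_1\le C\eta^N\le CM^{-10}. \tag{22}$$

The generating function of $f_X$ is that of $\varphi_X$ times $\prod_k(1+u_k)$. Writing $u_A=\prod_{k\in A}u_k$, we have

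$$\prod_k(1+u_k)=\sum_{|A|<N}u_A+\sum_{|A|=N}u_A\prod_{k>\max A}(1+u_k).$$

Each term of the second sum corresponds to a probability measure convolved with $N$ signed measures. The signed measure for $k\in A$ is the difference between the laws of $h\mathbf x_k+\mathbf n$ and $g\mathbf x_k+\mathbf n$, where $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I/(2N))$. By (19) and (20), its $L^1$ norm is at most $C\|\mathbf x_k\|^4$. The second sum thus contributes at most $C\eta^N$.

For the first sum, Hölder's inequality gives $\|\prod_k\tau_k^{d_k}\|\le d!\prod_k\|\mathbf x_k\|^{2d_k}$ when $\sum_kd_k=d$. The degree-$d$ part of $u_A$ vanishes unless $|A|\le d/2$. By (20) and the multinomial theorem, its norm is at most

$$(CN)^d\,\delta^{2d-4|A|}\prod_{k\in A}\|\mathbf x_k\|^4.$$

Summing over $A$ gives at most $N(CN)^d\eta^{d/2}$. By (19), the degrees $d\ge2N$ contribute at most $C\eta^N$. The lower degrees are exactly $U^X$, which proves (22).

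**Step 5: Proof of (18) under (B).** Let $\hat X$ record $T_1,\dots,T_p$ to within $M^{-10}$ in norm. Each $T_q$ lies in a space of complex dimension at most $S^{2q}$, so $H(\hat X)\le CS^{2p}\log M$.

Let $X'$ be a conditionally independent copy of $X$ given $\hat X$. Note that $\|T_1-T_1'\|=\|\mathbf Q-\mathbf Q'\|_F\le2M^{-10}$. Split off a common $\mathcal{CN}(\mathbf 0,\mathbf I/4)$ factor from $\varphi_X$ and $\varphi_{X'}$. Then (17), (19) and Pinsker's inequality give

$$\|U^{X'}\cdot(\varphi_X-\varphi_{X'})\|_1\le CM^{-10}.$$

With $\varphi=\varphi_X$, we can therefore write

$$f_X=(J+R)\varphi,\qquad f_{X'}=(J'+R')\varphi,\qquad \int(|R|+|R'|)\varphi\le CM^{-10}.$$

Here $J$ and $J'$ are polynomials of bounded degree. Since $\|T_q\|\le q!\,\eta$ for $q\ge2$, both lie within $C\eta$ of $1$ in $L^2(\varphi)$. Moreover,

$$\|J-J'\|_{L^2(\varphi)}^2\le C\sum_{2\le q<2N}\psi_q^2\,\|T_q-T_q'\|^2. \tag{23}$$

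Let $\mathcal G$ be the set where $|J-1|,|J'-1|,|R|,|R'|\le1/4$. By hypercontractivity and Markov's inequality, its complement has $\varphi$-probability at most $CM^{-10}$. By Cauchy–Schwarz, the complement has probability at most $CM^{-5}$ under $f_X$ and under $f_{X'}$.

Write $D(f_X\|f_{X'})$ as the integral of $f_X\log(f_X/f_{X'})-f_X+f_{X'}$.

- On $\mathcal G$, the integrand is at most $(f_X-f_{X'})^2/f_{X'}\le\big(4|J-J'|^2+2|R-R'|\big)\varphi$.
- Off $\mathcal G$, use $\log(f_X/f_{X'})\le2\|\mathbf y\|^2+2SP$, which follows from Jensen's inequality. Since $\mathbb E\|\mathbf y\|^4\le CS^2$, this region contributes at most $CSM^{-5/2}\le C/M$.

Thus $D(f_X\|f_{X'})\le4\|J-J'\|_{L^2(\varphi)}^2+C/M$.

In (23), the terms with $q\le p$ are $O(M^{-20})$, and those with $p<q<p^+$ vanish. For $q\ge p^+$, conditioning on $\hat X$ cannot increase the average variance. Independence of the UEs then gives

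$$\mathbb E\|T_q-T_q'\|^2\le2\,\mathbb E\|T_q-\mathbb ET_q\|^2\le2(q!)^2\sum_kE_k^{2q}\le CS\,\delta^{4p^+-2}.$$

Apply (16) with $r_{\hat X}=\mathbb E\{f_{X'}|\hat X\}$ and use convexity of the divergence. This proves (18). ∎

### Proof of Theorem 3

Put $\lambda=\log M$. Constants may now depend on $S$. For multi-indices $\alpha,\beta$, we write $\mathbf x^\alpha\bar{\mathbf x}^\beta$ for the corresponding monomial.

**Upper bound.** We adapt the moment-matching and bracketing method used for Gaussian mixtures in [17]. The characteristic function of $f_X$ is

$$\mathbb E\,e^{2i\,\mathrm{Re}\,\boldsymbol\xi^{\mathrm H}\mathbf y}=e^{-\|\boldsymbol\xi\|^2}\prod_kG\big(-|\boldsymbol\xi^{\mathrm H}\mathbf x_k|^2\big).$$

Every factor in the product has modulus at most one.

Call $\mathbf x_k$ large if $\|\mathbf x_k\|>1/\lambda$, and small otherwise. There are at most $SP\lambda^2$ large vectors. Put $p=\lceil3\lambda/\log\lambda\rceil$. Let $\hat X$ record two items:

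- the list of large vectors, each to within $M^{-3}$;
- the sums $\sum_{\text{small}}\mathbf x_k^\alpha\bar{\mathbf x}_k^\beta$ for $1\le|\alpha|=|\beta|\le p$, each to within $M^{-6}$.

There are at most $p(p+1)^{2S-2}$ such sums, and each is bounded by $SP$. Since $S\ge2$,

$$H(\hat X)\le C(\lambda^3+\lambda p^{2S-1})\le C\lambda^{2S}/(\log\lambda)^{2S-1}.$$

Suppose that $X$ and $X'$ have the same record, and let $\|\boldsymbol\xi\|^2\le4\lambda$. Each factor is $2\|\boldsymbol\xi\|$-Lipschitz in $\mathbf x_k$. The two products over large vectors therefore differ by at most $M^{-3+o(1)}$.

For a small vector, $t_k=|\boldsymbol\xi^{\mathrm H}\mathbf x_k|^2\le4/\lambda$, and $\sum_kt_k\le4\lambda SP$. The logarithm of the product over small vectors is

$$\sum_{q\ge1}(-1)^q\psi_q\sum_kt_k^q.$$

The terms with $q>p$ total at most $C\lambda(C/\lambda)^p=M^{-3+o(1)}$. The terms with $q\le p$ differ between $X$ and $X'$ by at most $p(C\lambda)^pM^{-6}=M^{-3+o(1)}$. Both logarithms are nonpositive, so these products also differ by at most $M^{-3+o(1)}$.

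The region $\|\boldsymbol\xi\|^2>4\lambda$ contributes $O(M^{-2})$ to the Fourier inversion integral. Hence $\|f_X-f_{X'}\|_\infty\le CM^{-2}$.

The signal $\sum_kh_k\mathbf x_k$ is sub-Gaussian uniformly in $X$ and $K$, so $f_X(\mathbf y)\le Ce^{-\|\mathbf y\|}$. Choose one representative $X'$ for each record. Then

$$f_X\le f_{X'}+\min\{CM^{-2},Ce^{-\|\mathbf y\|}\}.$$

Using $\min\{a,b\}\le\sqrt{ab}$, the right side has integral at most $1+C/M$. Normalize it to obtain $r_{\hat X}$. Then $D(f_X\|r_{\hat X})\le C/M$, and (16) proves the upper bound.

**Lower bound: signatures.** Let $n$ be large. By Lemma 1, there are orders $q_1<\dots<q_n$ in $[2Sn,(2S+r)n]$ with $|\kappa_{q_i}|\ge1$.

Each cell serves $K=n^{2S-1}$ UEs. They are indexed by $u=(j_1,j_2,l_2,\dots,j_S,l_S)$, with all entries in $\{0,\dots,n-1\}$. UE $u$ has the signature

$$\boldsymbol\phi_u=e^{-j_1/(2n)}(1,z_2,\dots,z_S)^{\mathrm T},\qquad z_i=e^{-j_i/(2n)}\omega^{l_i},$$

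where $\omega$ is a primitive $n$th root of unity.

We select $K$ monomials, indexed by $\nu=(q,b_2,m_2,\dots,b_S,m_S)$. Here $q\in\{q_1,\dots,q_n\}$ and $0\le b_i,m_i<n$. Put $\alpha_i=b_i+m_i$ and $\beta_i=b_i$ for $i\ge2$, and choose $\alpha_1,\beta_1\ge0$ so that $|\alpha|=|\beta|=q$. Then

$$V_{\nu u}:=\boldsymbol\phi_u^\alpha\bar{\boldsymbol\phi}_u^\beta=e^{-qj_1/n}\prod_{i=2}^Se^{-b_ij_i/n}\,e^{-m_ij_i/(2n)}\,\omega^{m_il_i}.$$

The matrix $\mathbf V$ is a Kronecker product. Its first factor is a Vandermonde matrix with nodes $e^{-q_i/n}$. Each remaining factor is a product of three matrices:

- a Vandermonde matrix with nodes $e^{-b/n}$, acting on one index;
- a diagonal matrix with entries at least $e^{-n/2}$;
- a Fourier matrix, acting on the other index.

In both Vandermonde matrices, the nodes lie in $[0,1]$, and nodes $i$ and $i'$ are at least $c|i-i'|/n$ apart. The coefficients of the $i$th Lagrange polynomial are thus at most

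$$\frac{2^{n-1}}{(c/n)^{n-1}(i-1)!\,(n-i)!}\le C^n.$$

It follows that $\|\mathbf V^{-1}\|_{\infty\to\infty}\le C^n$.

**Lower bound: transmission and detection.** Let $\gamma_0\in[1/n,1)$. Join two cells if $\gamma_{jl}$ or $\gamma_{lj}$ exceeds $\gamma_0$. By (1), this graph has degree at most $2\Gamma/\gamma_0$. Color it with at most $1+2\Gamma/\gamma_0$ colors, and let the colors take turns across frames.

Put $\varepsilon=\gamma_0^{n/2}$. An active UE sends

$$\mathbf x_u=\sqrt{P/K}\,(1-s_u)\boldsymbol\phi_u,$$

where $s_u$ is a multiple of $\varepsilon^{3/2}$ in $[0,\varepsilon]$. This meets the budget $SP/K$.

By (2), the joint cumulant of $\mathbf y$ with multi-indices $(\alpha,\beta)$ is $\kappa_q\sum_ua_u^q\mathbf x_u^\alpha\bar{\mathbf x}_u^\beta$, summed over all active UEs. The Gaussian noise does not contribute, because $q\ge2$. Dividing by $\kappa_q(P/K)^q$ gives

$$\chi_\nu=\sum_{u\text{ in the cell}}(1-s_u)^{2q}V_{\nu u}+\iota_\nu,\qquad |\iota_\nu|\le K\Gamma\gamma_0^{q-1}\le K\Gamma\varepsilon^2.$$

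The BS estimates $\chi_\nu$ by inserting empirical moments into the moment–cumulant formula. Only orders up to some $d_0=O(n)$ occur. Sub-Gaussianity gives $\mathbb E\|\mathbf y\|^d\le(Cd_0)^d$ for $d\le2d_0$. By Chebyshev's inequality and a union bound, all required empirical moments are accurate to $M^{-1/4}$, except with probability $e^{O(n\log n)}M^{-1/2}$.

The moment–cumulant formula has at most $d_0^{d_0}$ terms. Each is a product of moments of total order at most $d_0$, with a coefficient of modulus at most $d_0!$. Also $|\kappa_q|\ge1$ and $(K/P)^q=e^{O(n\log n)}$. Consequently,

$$|\hat\chi_\nu-\chi_\nu|\le e^{O(n\log n)}M^{-1/4}.$$

Take $n=\lfloor c\lambda/\log\lambda\rfloor$ with $c$ small. Then all these errors are at most $n^{-n}\le\varepsilon^2$, with probability tending to one uniformly in the data.

Since $|(1-s)^{2q}-1+2qs|\le2q^2s^2$, we obtain

$$\frac{\sum_uV_{\nu u}-\hat\chi_\nu}{2q}=(\mathbf V\mathbf s)_\nu+O(Kn\varepsilon^2).$$

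Applying $\mathbf V^{-1}$ recovers every $s_u$ to within $C_1^n\varepsilon^2$, where $C_1\geq1$ does not depend on $\gamma_0$. If $\gamma_0\le(2C_1)^{-4}$, this error is below $\varepsilon^{3/2}/2$, so rounding returns the transmitted symbols.

Each alphabet has at least $\gamma_0^{-n/4}$ points. By Fano's inequality and coding across frames, every UE achieves at least $cn\log(1/\gamma_0)$ nats per active frame.

In a general network, take $\gamma_0=(2C_1)^{-4}$. The number of colors is then bounded, and the SE is at least $cn^{2S}$.

In a fixed finite network, give each cell its own color and take $\gamma_0=1/n$. The SE is then at least $cn^{2S}\log n$. These are the two claimed lower bounds. ∎
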